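\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of infallibility for ergodic two-armed bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two arms pay deterministic rewards with different Ces\`aro limits, and the
Narendra algorithm is used to choose between them. Tarr\`es and Vandekerkhove
[\textit{Ann. Appl. Probab.} \textbf{22} (2012) 457--476] proved that the
algorithm almost surely selects the better arm, under a condition on its steps
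and a logarithmic rate of convergence of the average rewards. We give a short,
self-contained proof of this theorem. Dividing the odds of the better arm by a
deterministic weight absorbs the fluctuations of the rewards and yields a
bounded submartingale. It shows that a single success of this arm is enough to
make its final selection happen with probability bounded away from zero.

The same submartingale gives a necessary and sufficient condition for
infallibility, for nonincreasing steps, with no assumption on the rate of
convergence of the average rewards.
\end{abstract}

\section{Introduction}

\subsection{General introduction}

A player repeatedly pulls one of two arms, $A$ and $B$, and wishes to settle on
the one that pays more often. The Narendra algorithm, which goes back to
Norman~\cite{N68} and to Shapiro and Narendra~\cite{SN69}, draws an arm at
random and increases its probability whenever it pays.

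Let $a_n,b_n\in\{0,1\}$ be the payoffs of $A$ and $B$ at time $n\ge1$, and let
$\gamma_n\in(0,1)$ be the step. These three sequences are
\textit{deterministic}. The only randomness comes from independent variables
$(I_n)_{n\ge1}$, uniform on $[0,1]$. The probability $X_n$ of playing $A$ starts
from $X_0=x\in(0,1)$ and evolves by
\begin{equation}\label{bandit}
X_n=\begin{cases}
X_{n-1}+\gamma_n(1-X_{n-1}), & \text{if } I_n\le X_{n-1}\text{ and }a_n=1,\\
(1-\gamma_n)X_{n-1}, & \text{if } I_n>X_{n-1}\text{ and }b_n=1,\\
X_{n-1}, & \text{otherwise.}
\end{cases}
\end{equation}
We call the first two cases a \textit{success} of $A$ and of $B$, respectively.
When $A$ is the better arm, the algorithm is \textit{infallible} if $X_n\to1$
a.s. The hypotheses below, and their labels, are those of Tarr\`es and
Vandekerkhove~\cite{TV12}.

\subsubsection*{Step sequence conditions}
Put $\G_n:=\gamma_1+\dots+\gamma_n$ and fix $\theta_A,\theta_B\in(0,1)$.
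Condition (S) means that both of the following hold:
\begin{itemize}
\item[(S1)] $(\gamma_n)$ is nonincreasing and $\G_n\to\infty$;
\item[(S2)] $\gamma_n=O(\G_ne^{-\theta_B\G_n})$.
\end{itemize}

\subsubsection*{Ergodic conditions}
These are bounds on the discrepancy
\[
R_n:=\max\Biggl(\,\biggl|\sum_{k=1}^n(a_k-\theta_A)\biggr|,\
\biggl|\sum_{k=1}^n(b_k-\theta_B)\biggr|\,\Biggr).
\]
\begin{itemize}
\item[(E)] $R_n=o(n)$.
\item[(E1)] $R_n=o(\phi(n))$ for a positive function $\phi$ that is eventually
nondecreasing and concave, and satisfies $\sup_n\gamma_n\phi(n)<\infty$.
\item[(E2)] $R_n=o\bigl(n/(\log(n+2))^{1+\e}\bigr)$ for some $\e>0$.
\end{itemize}

Our purpose is to give a short proof of the main result of \cite{TV12}.

\begin{Theorem}[{\cite[Theorem 3]{TV12}}]\label{thm:main}
If \textup{(S)} and \textup{(E2)} hold and $\theta_A>\theta_B$, then $X_n\to1$
almost surely.
\end{Theorem}

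The complete proof occupies Sections \ref{sec:det}--\ref{sec:proof}.
Section~\ref{sec:further}, which it does not use, derives two more results from
the same estimate. The first is the convergence theorem of \cite{TV12}. The
second appears to be new, and is stated in terms of
\[
p_n:=\prod_{k=1}^n(1-\gamma_kb_k),\qquad p_0:=1.
\]

\begin{Theorem}[{\cite[Theorem 2]{TV12}}]\label{thm:conv}
If \textup{(S1)} and \textup{(E1)} hold and $\theta_A\ne\theta_B$, then almost
surely $X_n$ converges to $0$ or to $1$.
\end{Theorem}

\begin{Theorem}\label{thm:iff}
Assume \textup{(S1)}, \textup{(E)} and $\theta_A>\theta_B$. Then $X_n\to1$
almost surely if and only if $\sum_np_n=\infty$.
\end{Theorem}

For i.i.d.\ payoffs, infallibility under (S2) is due to Lamberton, Pag\`es and
Tarr\`es~\cite{LPT04}, whose argument is the one adapted in \cite{TV12}. In the
same setting Lamberton and Pag\`es~\cite[Section~2]{LP08} obtained the analogue
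of Theorem~\ref{thm:iff} by studying $X_n/\gamma_n$. Oyarzun and
Ruf~\cite{OR14} proved infallibility for a general class of submartingales whose
ratio to the step size becomes arbitrarily large. The arguments of
\cite{LPT04,LP08,OR14} rely on a nonnegative drift at every step, and this fails
here whenever $a_n<b_n$. Laruelle and Pag\`es~\cite{LaP12} placed the
convergence part of \cite{TV12} in a general theory of stochastic approximation
with averaging innovations. We know of no earlier proof of
Theorem~\ref{thm:main} other than the original one.

\begin{Remark}
The ``only if'' part of Theorem~\ref{thm:iff} is \cite[Theorem 4]{TV12}. The
``if'' part shows, for example, that the steps $\gamma_n=1/(n+1)$ are infallible
under (E) alone, because then $p_n\ge1/(n+1)$.
\end{Remark}

\begin{Remark}
The hypothesis $\theta_A\neq\theta_B$ of Theorem~\ref{thm:conv} is left implicit
in \cite{TV12}, where the proof uses it. It is needed. If
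$a_n=b_n=\one_{\{n\text{ even}\}}$ and $\gamma_n=1/(n+1)$, then, as in
\cite[Proposition~2]{LPT04},
$\Eb[X_n(1-X_n)]=x(1-x)\prod_{k\le n}(1-a_k\gamma_k^2)$ has a positive limit.
\end{Remark}

\subsubsection*{Notation}
We write $C$ for finite positive deterministic constants, not necessarily the
same at each occurrence, and set
\[
\F_n:=\sigma(I_1,\dots,I_n),\qquad G:=\{X_n\to1\},\qquad
g_n:=\frac{\gamma_n}{1-\gamma_n}.
\]

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

The proof in \cite{TV12} writes $X_n$ as the sum of a drift, a martingale and an
ergodic error, and controls the error along the random trajectory to get
convergence. It then establishes a ``brake phenomenon'' by a second moment
argument, and rules out the limit $0$ with a maximal inequality. We replace all
these steps by a one-step computation for
\[
Y_n=\frac{X_n}{X_n+v_n(1-X_n)},\qquad n\ge m.
\]
The weight $v_n$ is deterministic. It starts at a multiple of $\gamma_m$ and is
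multiplied at time $n$ by $1+g_n(ca_n-b_n)$, where $\theta_B/\theta_A<c<1$. This
makes $(Y_n)$ a submartingale, even at times when $a_n<b_n$. Since
$v_n\to\infty$, the limit of $Y_n$ vanishes outside $G$, and so
$\Pb(G\mid\F_m)\ge Y_m$.

A success of $A$ at time $m$ gives $X_m\ge\gamma_m$, which bounds $Y_m$ below by
a constant. There are infinitely many such successes, by the Borel--Cantelli
lemma for independent events. We conclude with L\'evy's zero--one law, according
to which $\Pb(G\mid\F_m)\to\one_G$ a.s. These two facts and the convergence of
bounded submartingales (see \cite{W91}) are the only results we quote.

Several ingredients are borrowed. Bounding an absorption probability through a
nonlinear function of $X_n$ is Norman's method~\cite{N68}, and in \cite{OR14}
that function is tuned to the current step size. The lower bound on $X_n$ by a
product and the final appeal to L\'evy's law come from \cite{LPT04,TV12}.
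Lemma~\ref{lem:det} is a version of \cite[Lemmas 1 and 10]{TV12}, reproved here
more briefly. What we add is the payoff-dependent weight $v_n$ and the resulting
Proposition~\ref{prop:key}.

\section{Deterministic estimates}\label{sec:det}

We use Abel's inequality in the following form. If $(\gamma_k)$ is nonincreasing
and $s_k:=u_m+\dots+u_k\ge0$ for $m\le k\le n$, then
\begin{equation}\label{abel}
\sum_{k=m}^n\gamma_ku_k
=\gamma_ns_n+\sum_{k=m}^{n-1}(\gamma_k-\gamma_{k+1})s_k\ge0.
\end{equation}

\begin{Lemma}\label{lem:det}
Under \textup{(S)} and \textup{(E2)},
\[
\sum_{k=1}^\infty\gamma_k^2<\infty,\qquad
\sum_{k=1}^n\gamma_ka_k=\theta_A\G_n+O(1),\qquad
\sum_{k=1}^n\gamma_kb_k=\theta_B\G_n+O(1).
\]
\end{Lemma}

\begin{proof}
Let $r:=\theta_B/2$. By (S2),
$e^{r\G_n}-e^{r\G_{n-1}}\le r\gamma_ne^{r\G_n}\le C$, so $\G_n\le C\log(n+2)$.
Since $\gamma_n\le\G_n/n$, the first claim follows. Moreover (E2) now gives
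\[
R_n\le Cn\G_n^{-1-\e}\le C\sum_{k=1}^n\G_k^{-1-\e}.
\]
We may therefore apply \eqref{abel} to $u_k=C\G_k^{-1-\e}\pm(a_k-\theta_A)$, and
obtain
\[
\biggl|\sum_{k=1}^n\gamma_k(a_k-\theta_A)\biggr|
\le C\sum_{k=1}^n\frac{\gamma_k}{\G_k^{1+\e}}
\le C\biggl(\gamma_1^{-\e}+\int_{\gamma_1}^\infty\frac{du}{u^{1+\e}}\biggr)
<\infty.
\]
The same argument applies to $(b_k)$.
\end{proof}

\section{A bounded submartingale}\label{sec:key}

Given $c\in(0,1)$, let
\[
t_n:=g_n(ca_n-b_n),\qquad \Pi_{m,n}:=\prod_{k=m+1}^n(1+t_k)\quad(n\ge m).
\]

\begin{Proposition}\label{prop:key}
Let $(\gamma_n)$ be nonincreasing, let $c,\kappa\in(0,1)$ and put
$K:=2/(\kappa(1-c))$. Suppose that $m\ge1$ satisfies
\[
g_m\le1-c,\qquad \inf_{n\ge m}\Pi_{m,n}\ge\kappa,\qquad
\lim_{n\to\infty}\Pi_{m,n}=\infty.
\]
Then, almost surely,
\begin{equation}\label{key}
\Pb(G\mid\F_m)\ge\frac{X_m}{X_m+K\gamma_m}.
\end{equation}
\end{Proposition}

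\begin{proof}
For $n\ge m$ let
\[
v_n:=K\gamma_m\Pi_{m,n},\qquad Y_n:=\frac{X_n}{X_n+v_n(1-X_n)}\in[0,1].
\]
We claim that $(Y_n)_{n\ge m}$ is a submartingale. Fix $n>m$, drop the index $n$
from $a_n,b_n,g_n,t_n,v_n$, and put
\[
z:=X_{n-1},\qquad D:=z+v(1-z),\qquad y:=z/D,
\]
so that $z=Dy$ and $v(1-z)=D(1-y)$. We have $g\le g_m\le1-c$ and
$g_m=\gamma_m(1+g_m)\le2\gamma_m\le(1-c)v$. As $D\ge\min(1,v)$, this gives
$g\le(1-c)D$, and hence $D/(D+g)\ge1-g/D\ge c$.

Given $\F_{n-1}$, arm $A$ succeeds with probability $az$, and then
$X_n=(z+g)/(1+g)$ and $Y_n=(z+g)/(D+g)$. Arm $B$ succeeds with probability
$b(1-z)$, and then $X_n=z/(1+g)$ and $Y_n=z/(D+vg)$. Otherwise $Y_n=y$. Thus
\begin{align*}
\Eb(Y_n\mid\F_{n-1})-y
&=az\,\frac{g(1-y)}{D+g}-b(1-z)\,\frac{vgy}{D+vg}\\
&=gy(1-y)\biggl(\frac{aD}{D+g}-\frac{bD}{D+vg}\biggr)\ \ge\ ty(1-y).
\end{align*}
On the other hand $v_{n-1}=v/(1+t)$ with $|t|\le g<1$, so that, whatever the
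sign of $t$,
\[
Y_{n-1}-y=\frac{(1+t)y}{1+ty}-y=\frac{ty(1-y)}{1+ty}\ \le\ ty(1-y).
\]
The claim follows, and $Y_n$ converges a.s.\ and in $L^1$ to some
$Y_\infty\in[0,1]$. Since $(1-X_n)Y_n\le1/v_n\to0$, we have $Y_\infty\le\one_G$.
Therefore
\[
\Pb(G\mid\F_m)\ge\Eb(Y_\infty\mid\F_m)\ge Y_m\ge\frac{X_m}{X_m+K\gamma_m}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Successes of arm $A$}

\begin{Lemma}\label{lem:success}
Let $J\subseteq\{n:a_n=1\}$ be a deterministic set with
$\sum_{n\in J}p_n=\infty$. Then almost surely $X_n\ge\gamma_n$ for infinitely
many $n\in J$.
\end{Lemma}

\begin{proof}
By \eqref{bandit}, $X_k\ge(1-\gamma_kb_k)X_{k-1}$ for all $k$, so
$X_{n-1}\ge xp_{n-1}\ge xp_n$. The events $\{I_n\le xp_n\}$, $n\in J$, are
independent and their probabilities have infinite sum, so a.s.\ infinitely many
of them occur. On each of them $A$ succeeds at time $n$, whence
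$X_n\ge\gamma_n$.
\end{proof}

\subsection{Conclusion of the proof}

Assume (S), (E2) and $\theta_A>\theta_B$. Lemma~\ref{lem:det} gives
$\log p_n=-\theta_B\G_n+O(1)$, so $\gamma_n/\G_n\le Cp_n$ by (S2). Hence, for
every $m$,
\[
C\sum_{k>m}a_kp_k\ \ge\ \lim_{n\to\infty}\frac1{\G_n}\sum_{k=m+1}^n\gamma_ka_k
=\theta_A.
\]
The tails of $\sum_k a_kp_k$ do not tend to $0$, so this series diverges. By
Lemma~\ref{lem:success}, a.s.\ $X_m\ge\gamma_m$ for infinitely many $m$.

Fix $c\in(\theta_B/\theta_A,1)$. As $\gamma_n\to0$, there is $N$ with
$g_N\le1-c$, and
\begin{equation}\label{log}
\log(1+t_k)=\gamma_k(ca_k-b_k)+O(\gamma_k^2),\qquad k\ge N.
\end{equation}
By Lemma~\ref{lem:det} there is a constant $C$ such that
\[
\log\Pi_{m,n}\ge(c\theta_A-\theta_B)(\G_n-\G_m)-C
\qquad\text{for all } n\ge m\ge N.
\]
Proposition~\ref{prop:key}, with $\kappa=e^{-C}$, then yields \eqref{key} for
all $m\ge N$, with the same $K$. By L\'evy's zero--one law, almost surely
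\begin{equation}\label{levy}
\one_G=\lim_{m\to\infty}\Pb(G\mid\F_m)
\ge\limsup_{m\to\infty}\frac{X_m}{X_m+K\gamma_m}\ge\frac1{1+K}>0.
\end{equation}
Thus $\Pb(G)=1$, and Theorem~\ref{thm:main} is proved.\qed

\section{Proofs of Theorems \ref{thm:conv} and \ref{thm:iff}}\label{sec:further}

\subsection{Preliminary estimate}

Lemma~\ref{lem:det} is no longer available, so we check the hypotheses of
Proposition~\ref{prop:key} in another way. Suppose $\theta_A>\theta_B$, fix
$c\in(\theta_B/\theta_A,1)$, and let
\[
\delta:=\frac{c\theta_A-\theta_B}{3},\qquad w_k:=ca_k-b_k-2\delta,\qquad
W_n:=\sum_{k=1}^nw_k.
\]
Note that $w_k<1$ and $|W_n-\delta n|\le2R_n$.

\begin{Lemma}\label{lem:good}
Assume \textup{(S1)} and $\gamma_n\to0$, and let $L>0$. There is $K$ such that
\eqref{key} holds for every sufficiently large $m$ that satisfies
\begin{equation}\label{good}
\gamma_m(W_n-W_m)\ge-L\qquad\text{for all }n\ge m.
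\end{equation}
\end{Lemma}

\begin{proof}
Inequality \eqref{abel}, with $u_m=L/\gamma_m$ and $u_k=w_k$ for $k>m$, gives
$\sum_{k=m+1}^n\gamma_kw_k\ge-L$. The expansion \eqref{log} only requires
$\gamma_k\to0$, and shows that $\log(1+t_k)\ge\gamma_k(w_k+\delta)$ for large
$k$. So, for $m$ large, $\log\Pi_{m,n}\ge\delta(\G_n-\G_m)-L$, and
Proposition~\ref{prop:key} applies with $\kappa=e^{-L}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Exchanging the arms if necessary, we assume $\theta_A>\theta_B$. By (E1),
$\gamma_nR_n\to0$. But $R_n\not\to0$, because
$|a_n-\theta_A|\ge\min(\theta_A,1-\theta_A)$, so the monotone sequence
$(\gamma_n)$ tends to $0$.

Let $\beta_m:=\sup_{n\ge m}R_n/\phi(n)$, which tends to $0$. By concavity,
$\phi(n)\le\phi(m)+C(n-m)$ for $n\ge m$ and $m$ large. Hence, for $m$ large and
all $n\ge m$,
\[
W_n-W_m\ge\delta(n-m)-2\beta_m\bigl(2\phi(m)+C(n-m)\bigr)\ge-\phi(m).
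\]
Lemma~\ref{lem:good}, with $L=\sup_n\gamma_n\phi(n)$, gives \eqref{key} for all
large $m$. Almost surely outside $G$, the left side of \eqref{key} tends to $0$,
and therefore so does $X_m$.\qed

\subsection{Proof of Theorem \ref{thm:iff}}

If $\sum_np_n<\infty$, we argue as in \cite{LPT04,TV12}. The event
$\{I_n>xp_{n-1}\text{ for all }n\ge1\}$ has probability
$\prod_{n\ge0}(1-xp_n)>0$, and on it $X_n=xp_n\to0$.

Now let $\sum_np_n=\infty$. Then $\gamma_n\to0$, since otherwise (E) and
$\theta_B>0$ would make $p_n$ decay geometrically. By (E), $W_n/n\to\delta>0$.
In the spirit of Riesz's rising sun lemma, consider the times at which $W$
passes an integer level for the last time:
\[
m_j:=1+\max\{n\ge0:W_n\le j\},\qquad j\ge1.
\]
Thus $W_{m_j-1}\le j<W_n$ for all $n\ge m_j$. In particular $w_{m_j}>0$, which
forces $a_{m_j}=1$. Also $j<W_{m_j}<j+1$. It follows that the $m_j$ are
distinct, that each satisfies \eqref{good} with $L=1$, and that
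$j/m_j\to\delta$. Choose an integer $q$ with $m_j\le qj$ for all $j$. Since
$(p_n)$ is nonincreasing,
\[
\sum_{j\ge1}p_{m_j}\ge\sum_{j\ge1}p_{qj}\ge\frac1q\sum_{n\ge q}p_n=\infty.
\]
By Lemma~\ref{lem:success}, a.s.\ $X_{m_j}\ge\gamma_{m_j}$ for infinitely many
$j$. By Lemma~\ref{lem:good}, \eqref{key} holds at $m=m_j$ for all large $j$.
So \eqref{levy} is valid along $(m_j)$, and $\Pb(G)=1$.\qed

\end{document}
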